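\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{The exact Pareto-optimal front of steady-state heat engines far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best compromise between the power, efficiency, dissipation and power fluctuations of a steady-state heat engine is known analytically in linear response and numerically for particular models. We determine it exactly, at any distance from equilibrium, for all finite Markov networks with a bounded coupling to two thermal baths. The number of states, the topology, the interactions and the non-conservative forces are free. The rate law may be any log-concave function, which includes Kramers, Glauber and Metropolis rates. The least power variance at given power and efficiency solves a convex problem in three variables. No finite engine reaches it, but explicit ladders of degenerate levels come arbitrarily close. For Kramers rates and equal couplings, the least variance at maximum power is exactly $(T_1+T_2)P_{\max}$. It exceeds the bound of the thermodynamic uncertainty relation by a factor that diverges with the temperature ratio. Independent two-state units miss the front by a factor of up to two, which an all-to-all Ising interaction removes at no cost in power or efficiency.
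\end{abstract}

\maketitle

\section{Introduction}

A small heat engine is judged by its power, its efficiency, its dissipation and the fluctuations of its output~\cite{seifert}. In a steady state these quantities are linked by the thermodynamic uncertainty relation (TUR)~\cite{barato,gingrich,ps} and by its refinements in terms of the pseudo-entropy production~\cite{shiraishi} and the dynamical activity~\cite{vo}. Such inequalities exclude some performances. They do not tell which of the remaining ones can be built from a given coupling to the baths.

For\~ao, Berx and Fiore~\cite{fbf} approached this question in two ways. They showed that the engine regime lies between a zero of the power variance and a zero of the entropy production, provided that hot and cold currents cancel on every transition and both zeros are accessible. They also computed four-objective Pareto fronts numerically for two-state, three-state and collective models. Almanza-Marrero, Rold\'an and Manzano~\cite{arm} have since obtained the front analytically in linear response, and suggested that it might extend beyond that regime. Other studies concern periodically driven engines~\cite{erdman,ffb} or the advantages of interactions~\cite{benenti,filho}. Universal bounds for collective engines were raised as an open question in Ref.~\cite{filho}.

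Here we solve the four-objective problem of Ref.~\cite{fbf} over all networks at once, without assuming cancelling currents, conservative forces or linear response. We first show that every engine is outperformed by an idealized design with one kind of hot step and one kind of cold step. We then show that every such design is a limit of actual engines. The second step turns a bound into the exact front.

Section~\ref{sec:model} defines the class of engines. Section~\ref{sec:main} derives the front and its geometry, Sec.~\ref{sec:app} treats independent and interacting units, and Sec.~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Model and thermodynamics}\label{sec:model}

We consider an irreducible Markov jump process on finitely many states. It is coupled to a cold ($\nu=1$) and a hot ($\nu=2$) bath at fixed temperatures $T_\nu=1/\beta_\nu$. A jump $j\to i$ caused by bath $\nu$ absorbs the heat $d^{(\nu)}_{ij}=\epsilon^{(\nu)}_i-\epsilon^{(\nu)}_j+F^{(\nu)}_{ij}$, with arbitrary energies and arbitrary antisymmetric forces. Its rate is
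\begin{equation}
W^{(\nu)}_{ij}=\Gamma^{(\nu)}_{ij}\,\kappa_\nu(z)\,e^{-z},\qquad z=\beta_\nu d^{(\nu)}_{ij}/2,
\label{rates}
\end{equation}
where $\Gamma^{(\nu)}_{ij}=\Gamma^{(\nu)}_{ji}\ge0$. The given functions $\kappa_\nu$ are positive, even and log-concave. Kramers rates, used in Ref.~\cite{fbf}, have $\kappa=1$. Glauber, Metropolis and Ohmic bosonic rates have $\kappa=1/(2\cosh z)$, $e^{-|z|}$ and $z/\sinh z$, respectively.

Multiplying all rates by a constant multiplies the power, so a front exists only once the coupling is limited. We require
\begin{equation}
\sum_i\Gamma^{(\nu)}_{ij}\le\gamma_\nu\quad\text{for every state }j.
\label{budget}
\end{equation}
The two-state, three-state and $N$-spin models of Ref.~\cite{fbf} have $\gamma_\nu=1$, $2$ and $2N$.

A \emph{link} $e$ is a pair of states together with a bath for which $\Gamma_e>0$. We orient it from a tail $j$ to a head $i$ so that its stationary current $J_e=\phi^+_e-\phi^-_e$ is nonnegative. Here $\phi^+_e=W^{(\nu)}_{ij}p_j$, $\phi^-_e=W^{(\nu)}_{ji}p_i$, and $p$ is the steady state. The heat flows, output power, efficiency and entropy production are
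\begin{gather}
Q_\nu=\sum_{e\in\nu}J_ed_e,\qquad P=Q_1+Q_2,\qquad \eta=P/Q_2,\nonumber\\
\sigma=-\beta_1Q_1-\beta_2Q_2=\beta_1P\,(\eta_c/\eta-1),
\label{thermo}
\end{gather}
with $\eta_c=1-T_1/T_2$. An \emph{engine} is a network obeying Eqs.~\eqref{rates} and \eqref{budget} with $P>0$. It has $Q_2>-Q_1>0$, and fixing $(P,\eta)$ is the same as fixing $(Q_1,Q_2)$.

Fluctuations follow from the standard martingale decomposition. Let $X$ be a current that gains $\pm x_e$ at each jump along or against $e$. Denote its mean rate by $\langle X\rangle$ and its drift in state $j$ by $f_j=\sum_{i,\nu}W^{(\nu)}_{ij}x^{(\nu)}_{ij}$. By irreducibility, there is a function $h$ with
\begin{equation}
\sum_{i,\nu}W^{(\nu)}_{ij}(h_i-h_j)=\langle X\rangle-f_j.
\label{poisson}
\end{equation}
Write $\Delta h_e=h_i-h_j$. The current with increments $x+\Delta h$ differs from $X$ by a bounded amount and has the same drift in every state. Subtracting this drift leaves a martingale, so the long-time variance per unit time is
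\begin{equation}
\var X=\|x+\Delta h\|^2,\qquad \|u\|^2=\sum_e(\phi^+_e+\phi^-_e)u_e^2.
\label{var}
\end{equation}
Stationarity of the mean of $h^2$ also gives
\begin{equation}
\|\Delta h\|^2=2\sum_jp_jh_j\,(f_j-\langle X\rangle).
\label{dirichlet}
\end{equation}
The power variance $\var(\mathcal P)$ corresponds to $x_e=d_e$.

\section{Characterization of the optimal engines}\label{sec:main}

\subsection{Least fluctuations at given power and dissipation}

For real $a$ and $y>0$, define
\begin{equation}
c_\nu(a,y)=\frac{\cosh a}{\kappa_\nu(a-y)\,\sinh y}.
\end{equation}
Its logarithm is strictly convex in $(a,y)$, and hence so is $c_\nu$. A \emph{design} is a set of six numbers $(J_\nu,a_\nu,y_\nu)$, with $J_\nu,y_\nu>0$, such that
\begin{equation}
J_1a_1+J_2a_2=0,\qquad J_\nu\,c_\nu(a_\nu,y_\nu)\le\gamma_\nu.
\label{design}
\end{equation}
We assign to it the values
\begin{gather}
Q_\nu=2T_\nu J_\nu(a_\nu-y_\nu),\qquad \sigma=2\sum_\nu J_\nu y_\nu,\nonumber\\
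V=\frac{P^2}{\Pi},\qquad \Pi=\sum_\nu J_\nu\tanh y_\nu,
\label{perf}
\end{gather}
and require $P=Q_1+Q_2>0$, which implies $a_1<0<a_2$. Let $V_*(Q_1,Q_2)$ be the smallest $V$ among the designs with given heat flows. Our main result is the following.

\textit{Theorem---}(i) The heat flows of any engine are those of some design, and
\begin{equation}
\var(\mathcal P)>V_*(Q_1,Q_2).
\label{main}
\end{equation}
(ii) For every design there is a sequence of engines whose heat flows and power variance converge to the values~\eqref{perf}. These engines have equally spaced degenerate levels and no non-conservative forces.

Appendix~\ref{app:exist} shows that the minimum defining $V_*$ exists and cannot be undercut in a limit. Hence $V_*$ is exactly the least variance with which a given power and efficiency can be approached.

To prove (i), we associate with each link carrying a current the numbers
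\begin{equation}
a_e=\tfrac12\ln(p_j/p_i),\qquad y_e=\tfrac12\ln(\phi^+_e/\phi^-_e)>0.
\end{equation}
Equation~\eqref{rates} gives $d_e=2T_\nu(a_e-y_e)$ and $J_e=2\Gamma_e\kappa_\nu(a_e-y_e)\sqrt{p_ip_j}\,\sinh y_e$. Since $p_i+p_j=2\sqrt{p_ip_j}\cosh a_e$, we obtain
\begin{equation}
\Gamma_e\,(p_i+p_j)=J_e\,c_\nu(a_e,y_e).
\label{cost}
\end{equation}
Thus $c_\nu$ is the coupling needed per unit of current.

Let $J_\nu=\sum_{e\in\nu}J_e$, which is positive because $Q_\nu\ne0$. Let $a_\nu$ and $y_\nu$ be the averages of $a_e$ and $y_e$ with weights $J_e/J_\nu$. The heat flows then take the form~\eqref{perf}. Moreover, $\sum_eJ_ea_e=0$, because $a_e$ is a gradient and the currents are stationary. Equations~\eqref{budget} and \eqref{cost} and Jensen's inequality give
\begin{align}
\gamma_\nu&\ge\sum_{e\in\nu}\Gamma_e(p_i+p_j)\nonumber\\
&\ge\sum_{e\in\nu,\,J_e>0}J_e\,c_\nu(a_e,y_e)\ge J_\nu\,c_\nu(a_\nu,y_\nu),
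\label{jensen}
\end{align}
so these six numbers form a design.

For the variance, note that $J_e=(\phi^+_e+\phi^-_e)\tanh y_e$ and $P=\sum_eJ_e(d_e+\Delta h_e)$. The Cauchy--Schwarz inequality and the concavity of $\tanh$ on $y>0$ yield
\begin{equation}
\var(\mathcal P)\ge\frac{P^2}{\sum_eJ_e\tanh y_e}\ge\frac{P^2}{\Pi}\ge V_*.
\label{chain}
\end{equation}
Appendix~\ref{app:strict} shows that equality cannot hold throughout, which completes (i).

Both that argument and part (ii) rest on the current $\Theta$ with increments $\tanh y_e$. We have $\phi^\pm_e\tanh y_e=J_e(1\pm\tanh y_e)/2$, and the currents entering and leaving a state balance. The drift of $\Theta$ therefore satisfies
\begin{equation}
p_jf_j=\tfrac12\sum_{e\ni j}J_e\tanh y_e.
\label{drift}
\end{equation}
The first inequality in Eq.~\eqref{chain} can be saturated only if this drift is the same in all states. In a finite network, that is incompatible with using all the available coupling optimally. Appendix~\ref{app:ladder} proves (ii) by spreading the engine over a long ladder, on which the mismatch becomes negligible.

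Three comments relate the theorem to earlier work. First, $\Pi<\sigma/2$, so $V_*$ is always strictly above the TUR value $2P^2/\sigma$ of Ref.~\cite{ps}. As the TUR already implies, the power vanishes when either the variance or the dissipation does. The two minima of Ref.~\cite{fbf} are thus edges of the attainable region, and the theorem supplies the whole surface between them.

Second, the first inequality in Eq.~\eqref{chain} is the known pseudo-entropy bound~\cite{shiraishi}. That reference derives Eq.~\eqref{drift} to show that the drift cannot vanish out of equilibrium. A constant drift suffices for saturation, however, as the biased random walk shows~\cite{vo}. Convexity arguments over links appear in Refs.~\cite{vo,dechant}, optimization at fixed symmetric prefactors in Ref.~\cite{remlein}, and highly degenerate working media in Ref.~\cite{allahverdyan}. The bounds of Refs.~\cite{shiraishi,vo} involve the stationary fluxes of the particular engine. The new elements here are a bound that depends only on the heat flows and the resources, and the construction showing that it is optimal everywhere.

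Third, Eq.~\eqref{chain} holds for any current, and the ladders saturate it simultaneously for all linear combinations of the two heats. The same engines therefore minimize the heat fluctuations as well.

\subsection{Pareto-optimal trade-offs}

By Eq.~\eqref{thermo}, $\eta$ increases with $P$ and decreases with $\sigma$. The four objectives thus have the same Pareto set as $(P,\sigma,\var(\mathcal P))$. By the theorem, the front of all engines and their limits is, for $P>0$, the front of the designs.

The latter problem is convex in the variables $J_\nu$, $A_\nu=J_\nu a_\nu$ and $Y_\nu=J_\nu y_\nu$. Indeed, $P$ and $\sigma$ are linear. The function $Jc_\nu(A/J,Y/J)$ is convex and $J\tanh(Y/J)$ is concave, so $V=P^2/\Pi$ is convex. At fixed heat flows, only $J_1$, $J_2$ and $A_2$ remain free. Since $J\tanh(Y/J)$ increases strictly with $J$, every optimal design saturates both inequalities in Eq.~\eqref{design}.

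\textit{Kramers rates---}For $\kappa_\nu=1$ the solution has a parametric form. Define
\begin{align}
D&=1+y\coth y-a\tanh a,\label{D}\\
\Lambda&=\sech^2y+\frac{(\tanh y-y\sech^2y)(\coth y-\tanh a)}{D}.\nonumber
\end{align}
We maximize $\Pi-\sum_\nu\mu_\nu J_\nu c_\nu$ at fixed $A_\nu-Y_\nu$ and $A_1+A_2=0$. Varying $J_\nu$ gives $\mu_\nu c_\nu D=\tanh y_\nu-y_\nu\sech^2y_\nu$, which is positive. The derivative along $dA_\nu=dY_\nu$ then equals $\Lambda(a_\nu,y_\nu)$. By convexity, a design has $V=V_*$ whenever
\begin{gather}
J_\nu=\gamma_\nu\frac{\sinh y_\nu}{\cosh a_\nu},\qquad D(a_\nu,y_\nu)>0,\nonumber\\
\Lambda(a_1,y_1)=\Lambda(a_2,y_2).
\label{kkt}
\end{gather}
These conditions are also necessary if the heat flows can be produced with both constraints slack, since Lagrange multipliers then exist.

For $\gamma_1=\gamma_2$, Eq.~\eqref{kkt} excludes $a_1=-a_2$. The optimal hot and cold links then join different pairs of states, and their currents do not cancel.

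\textit{Absence of protocol transitions---}A non-convex front makes the optimum jump as the priorities change~\cite{seoane,solon,fbf}. Consider, for any of our rate laws,
\begin{equation}
\Omega=-\lambda_1P+\lambda_2\sigma+\lambda_3V,\qquad \lambda_k>0,
\end{equation}
and include the idle point $P=\sigma=V=0$ among the candidates. Then the optimal $(P,\sigma,V)$ is unique and continuous in $\lambda$, and it has $P>0$ exactly when
\begin{equation}
\lambda_1^2>8\lambda_2\lambda_3.
\label{onset}
\end{equation}

To see this, note that $V>2P^2/\sigma$ gives $\Omega>(\sqrt{8\lambda_2\lambda_3}-\lambda_1)P$ for every design. If Eq.~\eqref{onset} fails, the idle point is thus the only optimum. If it holds, choose $A_\nu$ and $Y_\nu$ with $\sigma/P=\sqrt{2\lambda_3/\lambda_2}$, multiply them by a small $\theta$, and set $J_\nu=\theta^{2/3}$. Then $J_\nu c_\nu=O(\theta^{1/3})$ and $V\sigma/2P^2\to1$, so some design has $\Omega<0$. A minimizer exists by Appendix~\ref{app:exist}.

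The midpoint of two minimizers is a minimizer, so it saturates both constraints. Strict convexity of $c_\nu$ then forces the two to share $(a_\nu,y_\nu)$, and hence $J_\nu$. Finally, optimal triples obey $\lambda_2\sigma+\lambda_3V\le\lambda_1P$ and are locally bounded in $\lambda$. By Appendix~\ref{app:exist}, any limit of them is optimal for the limiting weights. Uniqueness then gives continuity.

\section{Applications}\label{sec:app}

In this section the rates are of Kramers form, and
\begin{equation}
r=\frac{T_2-T_1}{T_2+T_1}=\frac{\eta_c}{2-\eta_c}.
\end{equation}

\subsection{Fluctuations at maximum power}

A design of maximum power exists by Appendix~\ref{app:exist}. It saturates both constraints, since otherwise some $y_\nu$ could be lowered. Multiply both $J_\nu$ by $\theta$ at fixed $a_\nu$, and adjust $y_\nu$ so that the constraints stay saturated. Then $dy_\nu/d\theta=\tanh y_\nu$ at $\theta=1$, and $dP/d\theta=0$ reads
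\begin{equation}
P_{\max}=2\sum_\nu T_\nu J_\nu\tanh y_\nu.
\end{equation}
Dividing by $\Pi$ shows that $V_*/P_{\max}$ is twice a weighted mean of the two temperatures. For arbitrary couplings, therefore,
\begin{equation}
2T_1<V_*/P_{\max}<2T_2.
\end{equation}
For $\gamma_1=\gamma_2$ we show below that $J_1=J_2$ and $y_1=y_2$. The weights are then equal, and
\begin{equation}
V_*=(T_1+T_2)\,P_{\max}
\label{fmp}
\end{equation}
for every pair of temperatures.

\subsection{Non-interacting systems}

Take $\gamma_1=\gamma_2=\gamma$ and a two-state system with prefactors $\gamma$. Write its gaps as $2T_1(a+y)$ and $2T_2(a-y)$, with $0<y<ra$. Its design is
\begin{equation}
a_2=-a_1=a,\quad y_\nu=y,\quad J_\nu=J=\gamma\frac{\sinh y}{\cosh a}.
\label{sym}
\end{equation}
The efficiency is fixed by $y/a$, and the power is $P=wJ$ with $w=2(T_1+T_2)(ra-y)$.

At fixed $y/a$, the derivative $d\ln P/da=D/a$ decreases from $+\infty$ to a negative limit. Each efficiency thus selects one point on the curve $D(a,y)=0$. We claim that the design~\eqref{sym} at this point is the only design that delivers at least this power at this efficiency.

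Since $c_\nu$ lies above its tangent plane at $(\pm a,y)$, and $D=0$, every design obeys
\begin{equation}
A_2\tanh a-Y_\nu\coth y\le J,\qquad \nu=1,2.
\label{tangent}
\end{equation}
Suppose that its heat flows are $\theta\ge1$ times those of Eq.~\eqref{sym}. Then $A_2=\theta Ja+s$, $Y_2=\theta Jy+s$ and $Y_1=\theta Jy-s$ for some $s$. Equation~\eqref{tangent} becomes
\begin{equation}
(\theta-1)J+s\,(\tanh a\pm\coth y)\le0.
\end{equation}
The two coefficients of $s$ have opposite signs, so $\theta=1$ and $s=0$. Equality then holds in Eq.~\eqref{tangent}, and strict convexity proves the claim. Consequently $V_*=P^2/(2J\tanh y)$ along $D=0$.

In particular, maximum power is reached by the design~\eqref{sym}, as used in Eq.~\eqref{fmp}. It is the unique stationary point of the strictly concave function $\ln P(a,y)$, where
\begin{equation}
\tanh y=ra-y,\qquad \tanh a\,\tanh y=r.
\label{mp}
\end{equation}
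There $V_*$ exceeds the TUR value by the factor $y/\tanh y$. Since $\tanh y>r$, this factor diverges as $T_1/T_2\to0$.

The two-state system itself does not attain $V_*$. Its variance, known from Ref.~\cite{fbf} and recovered below, is
\begin{equation}
\var(\mathcal P)=\frac{P^2}{2J\tanh y}\left(1+\tanh^2a\,\tanh^2y\right).
\label{twostate}
\end{equation}
At maximum power the excess factor is exactly $1+r^2$, which tends to two at large temperature ratios. Independent copies of the system have the same excess.

\subsection{Interacting systems}

A mean-field interaction removes this excess. Consider $N$ two-state units with $\Gamma=1$ for single flips, so that $\gamma=N$. Let the excitation of one more unit, when $n$ are already excited, absorb the heats
\begin{gather}
d^{(1)}_n=2T_1(a+y_n),\qquad d^{(2)}_n=2T_2(a-y_n),\nonumber\\
y_n=y+\xi\,(n/N-q),\qquad q=1/(1+e^{2a}).
\end{gather}
The energies are quadratic in $n$, so this is an all-to-all Ising model with bath-dependent couplings. Independent units correspond to $\xi=0$.

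The total rates of $n\to n+1$ and of its reverse are $2(N-n)e^{-a}\cosh y_n$ and $2(n+1)e^{a}\cosh y_n$. The steady state is therefore binomial with mean $Nq$, for every $\xi$. Expanding about this mean shows that the heat flows equal those of Eq.~\eqref{sym} up to $O(1)$.

After subtracting the gradient $(d^{(1)}_n+d^{(2)}_n)/2$, the work increments are $x=w(y_n)/2$ for a hot excitation and $x=-w(y_n)/2$ for a cold one. Here $w(y)=2(T_1+T_2)(ra-y)$. The hot and cold links between $n$ and $n+1$ have the same $\phi^++\phi^-$, so $x$ is orthogonal to $\Delta h$. Equation~\eqref{var} gives
\begin{equation}
\var(\mathcal P)=N\frac{w^2\cosh y}{2\cosh a}+\|\Delta h\|^2+O(1),
\label{spinvar}
\end{equation}
where the first term is the value $V=P^2/(2J\tanh y)$ of the design~\eqref{sym}. With $\psi(y)=w(y)\sinh y$, the drift is
\begin{equation}
f_n=(N-n)e^{-a}\psi(y_n)+n\,e^{a}\psi(y_{n-1}).
\end{equation}

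For $\xi=0$ the drift is linear in $n$, and Eq.~\eqref{poisson} gives $h_{n+1}-h_n=(w/2)\tanh a\tanh y$. The $O(1)$ term is then absent, and Eq.~\eqref{twostate} follows.

If $\psi'(y)\ne0$, we may instead choose
\begin{equation}
\xi=-\sinh(2a)\,\psi(y)/\psi'(y).
\end{equation}
This cancels the term of $f_n$ linear in $n-Nq$, leaving
\begin{equation}
f_n=N\psi(y)/\cosh a+O\!\left(1+(n-Nq)^2/N\right).
\end{equation}
The variance of $f$ in the steady state, $\mathrm{Var}_pf$, thus stays bounded as $N\to\infty$.

Since $\cosh y_n\ge1$, the rates dominate those of independent units flipping at rates $2e^{\mp a}$. These have the same steady state and the spectral gap $4\cosh a$, so $\mathrm{Var}_ph\le\|\Delta h\|^2/(8\cosh a)$. Equation~\eqref{dirichlet} and the Cauchy--Schwarz inequality now give
\begin{equation}
\|\Delta h\|^2\le\frac{\mathrm{Var}_pf}{2\cosh a}=O(1).
\end{equation}

Per unit and for $N\to\infty$, the interaction therefore divides the variance by $1+\tanh^2a\tanh^2y$. It leaves power, efficiency and dissipation unchanged. On the curve $D=0$, the condition $\psi'=0$ is equivalent to Eq.~\eqref{mp}. The Ising engine thus reaches $V_*$ asymptotically at every other point of this curve, and at maximum power as a further limit.

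\section{Conclusions}\label{sec:concl}

We have determined the Pareto front of power, efficiency, dissipation and power fluctuations for all finite Markovian engines with log-concave rates and bounded couplings. Non-conservative forces are not needed to approach it. Many states are needed, and simple interactions can provide the required reduction of noise.

At fixed temperatures, the optimum responds continuously to the weights given to power, dissipation and fluctuations. This does not conflict with the concave fronts of Ref.~\cite{fbf}, which concern $P$ and $\eta/\eta_c$ in restricted models with variable temperatures. We have not determined how fast the front can be approached as the number of states grows. Periodically driven and coherent engines also lie outside the present analysis.

\appendix

\section{Existence of optimal designs}\label{app:exist}

An even log-concave function is largest at the origin. Every design therefore obeys
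\begin{equation}
J_\nu\le\gamma_\nu\kappa_\nu(0)\frac{\sinh y_\nu}{\cosh a_\nu}\le\gamma_\nu\kappa_\nu(0)\,e^{y_\nu-|a_\nu|}.
\label{apriori}
\end{equation}
In particular $Q_2\le2T_2\gamma_2\kappa_2(0)/e$, so the heat flows are bounded.

Consider a sequence of designs whose heat flows converge to a limit with $P>0$. We show that some design has the limiting flows and a value of $V$ no larger than $\liminf V$. All existence statements in the text follow from this.

Pass to a subsequence on which $V$ tends to its lower limit. By the first inequality in Eq.~\eqref{apriori}, $J_\nu$ is bounded when $Y_\nu$ is. We may replace each $J_\nu$ by the largest value allowed at fixed $(A_\nu,Y_\nu)$, which keeps the heat flows and does not increase $V$.

The $Y_\nu\le\sigma/2$ are bounded, and $|A_\nu|=Y_2+\beta_2Q_2/2$ is bounded and stays away from zero. Along a further subsequence, $(J_\nu,A_\nu,Y_\nu)$ converges. If $\lim J_\nu>0$, Eq.~\eqref{apriori} forces $\lim Y_\nu>0$. It only remains to exclude $J_\nu\to0$.

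Suppose that $J_\nu\to0$. The function $\chi(t)=\ln c_\nu(tA_\nu,tY_\nu)$ is convex and satisfies $\chi(1/J_\nu)\le\ln(\gamma_\nu/J_\nu)=o(1/J_\nu)$. Equation~\eqref{apriori} gives $\lim Y_\nu\ge\lim|A_\nu|>0$, so $\chi(1)$ has a finite limit. By convexity, $\limsup\chi(t)\le\lim\chi(1)$ for each fixed $t>1$. For a sufficiently large fixed $t$ we thus eventually have $e^{\chi(t)}/t\le\gamma_\nu$. The value $J_\nu=1/t$ is then allowed, which contradicts maximality.

\section{Proof of the strict inequality}\label{app:strict}

Suppose that an engine has $\var(\mathcal P)=V_*$. By Eq.~\eqref{chain} its design is optimal, so it saturates both constraints. All inequalities in Eq.~\eqref{jensen} are then equalities. Hence every state saturates Eq.~\eqref{budget}, and every link of bath $\nu$ carries a current and has $(a_e,y_e)=(a_\nu,y_\nu)$.

Insert Eq.~\eqref{cost} into $\gamma_\nu p_j=\sum_{e\in\nu,\,e\ni j}\Gamma_ep_j$. For each bath this gives
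\begin{equation}
p_j=\sum_{e\in\nu,\,e\ni j}\frac{J_e}{J_\nu}\,\frac{e^{\pm a_\nu}}{2\cosh a_\nu},
\end{equation}
with the upper sign when $j$ is the tail. Put $u_j=-\frac12\ln p_j$, so that $\Delta u_e=a_\nu$, and let $U_\nu=\sum_{e\in\nu}J_e(u_i+u_j)/2J_\nu$. Then
\begin{equation}
\sum_jp_ju_j=U_\nu-\tfrac12a_\nu\tanh a_\nu<U_\nu,\qquad\nu=1,2.
\label{contra}
\end{equation}

On the other hand, equality in the Cauchy--Schwarz step requires $d_e+\Delta h_e=(P/\Pi)\tanh y_e$. The current $\Theta$ then has drift $\Pi$ in every state. Equation~\eqref{drift} gives $\sum_jp_ju_j=\sum_\nu U_\nu J_\nu\tanh y_\nu/\Pi$. This is a convex combination of $U_1$ and $U_2$, which contradicts Eq.~\eqref{contra}.

\section{Construction of the ladder engines}\label{app:ladder}

Fix a design. Scaling both $J_\nu$ down slightly makes the constraints strict, after which $a_1$ can be varied at fixed $J_1a_1$. We may therefore assume that $a_2=m_2\delta$ and $a_1=-m_1\delta$, with $\delta>0$ and coprime positive integers $m_1,m_2$. Put $m=m_1+m_2$ and $J_0=J_2/m_1=J_1/m_2$. We first build a Markov chain on integer levels and then realize it as an engine.

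\textit{Currents---}The map $k\mapsto k+m_2 \pmod m$ is a single cycle through $\{0,\dots,m-1\}$. It consists of $m_1$ steps $+m_2$, which we call hot, and $m_2$ steps $-m_1$, which we call cold. A step of type $\nu$ changes $\delta k$ by $a_\nu$.

For a large integer $K$ let $b_t=\max(K-|t|,0)$, so that $\sum_tb_t=K^2$. Superpose the translates of the cycle by all integers $|t|<K$, giving the translate $t$ the current $J_0b_t/K^2$. This yields a connected network of at most $2K+m$ levels. Its link currents $J_e\ge J_0/K^2$ are conserved at each level, and those of type $\nu$ sum to $J_\nu$. Define
\begin{equation}
\phi^\pm_e=\frac{J_e\,e^{\pm y_\nu}}{2\sinh y_\nu},\qquad
\rho_k=\frac1{2\Pi}\sum_{e\ni k}J_e\tanh y_e,
\end{equation}
where $y_e=y_\nu$ on links of type $\nu$. The weights $\rho_k$ sum to one.

\textit{Occupations---}Fix $B>m$. Call the level $k$ interior if $b_k\ge B$, and terminal otherwise. Each level has at most one incoming and one outgoing link of each type.

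An interior level occupies each of the $m$ positions of the cycle in exactly one translate, and these translates have $|b_t-b_k|<m$. Each of its links of type $\nu$ thus carries the current $J_\nu b_k/K^2$, up to a relative error $m/B$. It follows that $J_e/\rho_k\le J_\nu(B+m)/(B-m)$ there. At any level, $J_e/\rho_k\le LJ_\nu$ with $L=\max_\nu2\Pi/(J_\nu\tanh y_\nu)$.

Set $\pi_k=\rho_k/Z$ on interior levels and $\pi_k=L\rho_k/Z$ on terminal ones, where $Z$ normalizes $\pi$. There are at most $2B+m$ terminal levels, each with $\rho_k=O(K^{-2})$ at fixed $B$. Therefore
\begin{gather}
Z=1+O(K^{-2}),\qquad\sum_k|\pi_k-\rho_k|=O(K^{-2}),\label{tv}\\
\frac{J_e}{\pi_k}\le ZJ_\nu\frac{B+m}{B-m}\quad\text{for all }e\in\nu,\ e\ni k.\label{local}
\end{gather}
On a link from $k$ to $k'$, take the forward rate $\phi^+_e/\pi_k$ and the backward rate $\phi^-_e/\pi_{k'}$. The resulting level chain has the steady state $\pi$ and the fluxes $\phi^\pm_e$.

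\textit{Fluctuations---}In this chain $\langle\Theta\rangle=\|\tanh y\|^2=\Pi$, and Eq.~\eqref{drift} reads $\pi_kf_k=\Pi\rho_k$. By Eq.~\eqref{dirichlet},
\begin{equation}
\|\Delta h\|^2=2\Pi\sum_kh_k(\rho_k-\pi_k).
\label{hbound}
\end{equation}
Any two levels are joined by a path of at most $2K+m$ distinct links, each with $\phi^+_e+\phi^-_e\ge J_0/K^2$. The Cauchy--Schwarz inequality along this path gives
\begin{equation}
\max h-\min h\le\sqrt{(2K+m)K^2/J_0}\;\|\Delta h\|.
\end{equation}
Together with Eqs.~\eqref{tv} and \eqref{hbound}, this shows that $\|\Delta h\|=O(K^{-1/2})$. Hence $\var\Theta\to\Pi$ as $K\to\infty$, by Eq.~\eqref{var}.

Assign the heat $2T_\nu(a_\nu-y_\nu)$ to each link of type $\nu$. The heat flows are then those of the design. Since $a_1<0<a_2$, any pair of increments can be written as $x_\nu=\alpha\tanh y_\nu+\alpha'a_\nu$. The last term is a gradient, so $\langle X\rangle=\alpha\Pi$ and
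\begin{equation}
\var X=\alpha^2\var\Theta\to\langle X\rangle^2/\Pi.
\end{equation}
This applies to every linear combination of the heats. In particular, $\var(\mathcal P)\to V$.

\textit{Realization---}For large $G$, give level $k$ the degeneracy $g_k=\lceil G\pi_ke^{2\delta k}\rceil$ and the energies
\begin{equation}
\epsilon^{(\nu)}_k=2T_\nu\,(1-y_\nu/a_\nu)\,\delta k,
\end{equation}
with $F^{(\nu)}_{ij}=0$. These energies reproduce the assigned heats. For each link $e\in\nu$ from $k$ to $k'$, connect every state of level $k$ to every state of level $k'$ with the prefactor
\begin{equation}
\Gamma_e=\frac{J_e\,e^{a_\nu}}{2\pi_k\,g_{k'}\,\kappa_\nu(a_\nu-y_\nu)\sinh y_\nu}.
\end{equation}

All states of a level are equivalent, so the level evolves as a Markov process. Its forward rate is exactly $\phi^+_e/\pi_k$. As $G\to\infty$ we have $g_k/g_{k'}\to e^{-2a_\nu}\pi_k/\pi_{k'}$, so the backward rate tends to $\phi^-_e/\pi_{k'}$. Means and variances in a finite irreducible chain are continuous in the rates. They thus converge to those of the level chain.

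It remains to check Eq.~\eqref{budget}. In the same limit, a link $e\in\nu$ contributes
\begin{equation}
\frac{J_e}{\pi_k}\,\frac{e^{\pm a_\nu}}{2\kappa_\nu(a_\nu-y_\nu)\sinh y_\nu}
\end{equation}
to the coupling of a state in level $k$, with the upper sign for the outgoing link. By Eqs.~\eqref{local} and \eqref{design}, the two contributions sum to at most $Z\gamma_\nu(B+m)/(B-m)$.

We now send $G$, $K$ and $B$ to infinity, in this order. Dividing all prefactors by a common factor that tends to one enforces Eq.~\eqref{budget} exactly. Heat flows and variances are divided by the same factor, so their limits are unchanged. This proves part (ii) of the theorem.

\end{document}
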